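\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\E}{\mathbf E}
\newcommand{\lm}{\mathsf l}
\newcommand{\rmu}{\mathsf r}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Anc}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{ct}

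\title[Colour relations at all multiplicities]{Stable colour relations for gluon amplitudes at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colour factors of $L$-loop $n$-gluon Feynman diagrams span a proper subspace of the space of products of traces, and this forces linear relations on colour-ordered amplitudes. This paper describes the structure of these relations for every $n$, once $L$ exceeds a fixed multiple of $n$. Modulo reflection and $U(1)$ decoupling, they involve only the coefficients of $N^0$, $N^1$ and $N^2$, and their number grows exponentially in $n$, whereas the number of amplitudes grows factorially. For each $n$, the relations eventually depend only on the parity of $L$. A further family of relations is obtained from the outer automorphisms of $\psl(2|2)$.
\end{abstract}

\maketitle

\section{Introduction}

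In a $U(N)$ or $SU(N)$ gauge theory whose fields lie in the adjoint representation, an $L$-loop amplitude for $n$ gluons is a linear combination of \emph{colour factors}. These are the tensors obtained by contracting structure constants along connected trivalent graphs with $L$ loops and $n$ legs. Expanding the colour factors in traces puts the amplitude in the form
\begin{equation}\label{eq amplitude}
\sum_{k\geq 0}\ \sum_{\pi\in S_n} A_{k,\pi}\,N^k\tr_\pi(x_1,\dots,x_n),
\end{equation}
where $\tr_\pi$ has one trace for each cycle of $\pi$. The coefficients $A_{k,\pi}$ are the \emph{colour-ordered amplitudes}. A \emph{colour relation} is a linear relation among them that holds whatever the coefficients of the colour factors may be. Reflection and the decoupling of the $U(1)$ factor give colour relations for all $n$ and $L$. Linear combinations of these will be called \emph{elementary}.

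For $L=0$, the colour relations are those of Kleiss and Kuijf \cite{KK89,DDM00}, and for $L=1$ they express double trace amplitudes in terms of single trace ones \cite{BK91,BDDK94}. At two loops there are non-elementary relations already for four gluons \cite{BDD02}. (See \cite{DM24} for more gluons at two loops.)

The study of all loop orders was begun by Naculich \cite{Nac12} for $n=4$, and continued by Edison and Naculich for $n=5$ and $n=6$ \cite{EN12a,EN12b}. These works assume that all colour factors arise from those with one loop fewer by attaching rungs between legs. Under this assumption, the number of $SU(N)$ relations stops growing with $L$: it settles at four when $n=4$, and at ten or twelve, according to the parity of $L$, when $n=5$. Moreover, the relations involve only the amplitudes that are most subleading in $N$. The method is an explicit recursion for each value of $n$, and it leaves open what happens in general. Do the relations stabilise for every $n$? Which amplitudes do they involve? How far are the elementary relations from being complete?

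The following theorem answers these questions, with no assumption on rungs.

\begin{thm}[Theorems \ref{thm cube} \& \ref{thm exponential}, Corollary \ref{cor stable}]\label{thm main}
There is an absolute constant $C$ such that, for all $n\geq3$ and $L\geq Cn$:
\begin{enumerate}
\item every colour relation is the sum of an elementary relation and a colour relation among the amplitudes $A_{k,\pi}$ with $k\leq2$;
\item modulo elementary relations, the colour relations form a space of dimension at most $C^n$.
\end{enumerate}
For fixed $n$ and all sufficiently large $L$, this space depends only on the parity of $L$. So do the colour relations for $SU(N)$.
\end{thm}

To my knowledge, none of these statements has previously been established for general $n$. The bound in (2) should be compared with the $n!$ trace structures in (\ref{eq amplitude}). It has the right order of growth, because two small Lie superalgebras produce relations that are not elementary.

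\begin{thm}[Propositions \ref{prop gl11} \& \ref{prop psl22}]\label{thm intro super}
For $n\geq7$ and $L\geq n$, evaluation on $\gl(1|1)$ gives at least $2^{n/4-3}$ colour relations that are independent modulo elementary ones. For $n\geq12$ and odd $L\geq3$, the outer automorphisms of $\psl(2|2)$ give colour relations that do not follow from the elementary and $\gl(1|1)$ relations.
\end{thm}

In quantum topology, colour factors are the values of the $\gl_N$ weight system on connected Jacobi diagrams \cite{BN95}. So Theorem \ref{thm main} is also a statement about the image of that weight system. The case of symmetrised legs, which corresponds to knots, has been studied in connection with lower bounds for the number of Vassiliev invariants (see e.g.,~\cite{Das00}).

The proof treats $N$ as a parameter. The elementary relations are shown to be complete once $N$ is inverted, but the power of $N$ in this argument grows with $n$. To remove this dependence, diagrams are coupled to a single auxiliary Wilson line. For a suitable representation $P$ on the line, matrix multiplication can be rewritten in terms of Lie brackets as often as needed, without dividing by $N$. Closing the line then costs one factor of $\dim P$, which has a triple zero at $N=0$. The local identities in Section \ref{sec loops} are the $\fsl_N$ cases of identities of Vogel \cite{Vog11}, and the recovery of a product from commutators is in the spirit of Herstein's theory of Lie structures in associative rings \cite{Her61}.

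\begin{rmk}\label{rmk limits}
This paper does not give a closed formula for the number of non-elementary relations, nor decide whether the two families in Theorem \ref{thm intro super} exhaust them. The constant $C$ is not optimised, and the threshold in the last part of Theorem \ref{thm main} is not effective.
\end{rmk}

\subsection{Overview}
Section \ref{sec prelim} fixes notation and recalls some Casimir eigenvalues. In Section \ref{sec loops}, colour factors of different loop orders are compared, and the problem is reduced to a local one at $N=0$. Section \ref{sec line} develops the calculus of diagrams on a Wilson line, and proves statement (1) of Theorem \ref{thm main} and stabilisation. Statement (2) and Theorem \ref{thm intro super} are proved in Section \ref{sec exceptional}.

\section{Key diagrammatic concepts}\label{sec prelim}

The ground field is $\Q$. Let $V=\Q^N$ and $\g=\gl_N$, with the form $\tr(xy)$. Sums over $e$ run over a basis of $\g$, and $e^*$ is the dual basis element. Identities that depend on $N$ are understood to hold for all sufficiently large $N$. The ring of rational functions of $N$ without a pole at $0$ is denoted by $\oo$. All constants implied by the notation $O(n)$ are absolute.

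\subsection{Colour factors and traces}
A \emph{Jacobi diagram} is a finite graph with cyclically oriented trivalent vertices and labelled univalent vertices, called \emph{legs}. Its \emph{loop number} is its first Betti number. Its \emph{colour factor} $W(D)$ is the multilinear function of the legs obtained by placing $f(x,y,z)=\tr(x[y,z])$ at each trivalent vertex and contracting along edges. Colour factors satisfy the antisymmetry and IHX (Jacobi) relations.

Let $n\geq3$. The functions $\tr_\pi$, for $\pi\in S_n$, are linearly independent when $N\geq n$. Let $R$ be the free $\Q[N]$-module that they span. It is graded by
\[\deg (N^k\tr_\pi)=k+c(\pi),\]
where $c(\pi)$ is the number of cycles of $\pi$. Let $R^L$ be the sum of the components of degrees $L+1,L-1,L-3,\dots$.

\begin{defn}
A multilinear function on $\g$ is \emph{decoupled} if it vanishes whenever one argument is the identity matrix. It is \emph{symmetric under reflection} if it is unchanged when the automorphism $\theta(x)=-x^{\mathsf T}$ is applied to all arguments. Let $K\subset R$ consist of the elements with both properties, and let $K^L=K\cap R^L$. The span of the colour factors of connected diagrams with $n$ legs and $L$ loops is denoted by $M^L$.
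\end{defn}

Both conditions respect the grading, so $K=\bigoplus_bK_b$, and $K\cap N^qR=N^qK$ for all $q$. In the double line expansion of a connected $L$-loop diagram, a surface of genus $\gamma$ has $L+1-2\gamma$ boundary components, and each contributes a trace or a factor $N$ \cite{BN95}. Hence
\[M^L\subset K^L\subset R^L.\]
Colour relations are the linear forms on $R^L$ that vanish on $M^L$, and the elementary ones are those that vanish on $K^L$. The problem is therefore to describe $K^L/M^L$.

\begin{rmk}\label{rmk sl}
A decoupled function is determined by its restriction to $\fsl_N$. If every edge of a diagram meets a trivalent vertex, then this restriction can be computed by contracting in $\fsl_N$ instead of $\g$.
\end{rmk}

\subsection{Casimir eigenvalues}\label{ssec casimir}
For partitions $\lambda,\mu$, let $V_{\lambda,\mu}$ be the irreducible $\g$-module with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$. The Casimir $\sum ee^*$ acts on it by $(|\lambda|+|\mu|)N+2\ct(\lambda)+2\ct(\mu)$, where $\ct$ is the sum of the contents of the boxes.

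Let $t=\sum e\otimes e^*$, acting on a tensor product of two modules. Diagrammatically, $t$ is a rung between two strands. The summands of $V_{\lambda,\mu}\otimes\g$ other than $V_{\lambda,\mu}$ occur with multiplicity one. They, and the eigenvalues of $t$ on them, are as follows:
\begin{equation}\label{eq rule}
\begin{array}{ll}
\text{add a box $\alpha$ to $\lambda$ and a box $\beta$ to $\mu$:}&\ct\alpha+\ct\beta,\\
\text{move a box of $\lambda$, or of $\mu$, from $\alpha$ to $\beta$:}&\ct\beta-\ct\alpha-N,\\
\text{remove $\alpha$ from $\lambda$ and $\beta$ from $\mu$:}&-\ct\alpha-\ct\beta-2N.
\end{array}
\end{equation}
On the copies of $V_{\lambda,\mu}$, the operator $t$ is diagonalisable with eigenvalues in $\{0,-N\}$.

\begin{ex}\label{ex square}
On the symmetric square of $\fsl_N$, the eigenvalues of $t$ are $-2N$ (on the trivial summand), $-N$ (on the adjoint summand) and $\pm2$ (with total multiplicity $N^2(N^2-3)/2$). On the exterior square, they are $-N$ (on the adjoint summand) and $0$. Let $s$ be the swap, and let $\kappa$ be the cap followed by the cup, which is $N^2-1$ times the projection onto the trivial summand. Then, on $\fsl_N\otimes\fsl_N$,
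\begin{gather}
(1+s)(t^3+Nt^2-4t-4N)=-8N\kappa,\label{eq cubic}\\
\tr (t^4)=2N^2(N^2-1)(N^2+12).\label{eq cube graph}
\end{gather}
\end{ex}

\section{Changing the loop order}\label{sec loops}

In this section, all diagrams are evaluated on $\fsl_N$, as permitted by Remark \ref{rmk sl}.

\subsection{Adding loops}

\begin{lem}\label{lem N}
For all $L$, $NM^L\subset M^{L+1}\cap M^{L+3}$.
\end{lem}
\begin{proof}
Inserting a bubble in an edge adds one loop and multiplies by $\pm2N$. Deleting a vertex from the graph of the cube leaves a connected diagram with three legs and three loops. By reflection symmetry, its colour factor is a multiple of $f$. The value of the cube is (\ref{eq cube graph}), and that of the theta graph is $\pm2N(N^2-1)$, so the multiple is $\pm N(N^2+12)$. Inserting this diagram at a vertex gives $(N^3+12N)M^L\subset M^{L+3}$. Since also $N^3M^L\subset M^{L+3}$, the lemma follows.
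\end{proof}

\begin{prop}\label{prop nested}
If $L\geq3$, then $M^L\subset M^{L+2}$.
\end{prop}
\begin{proof}
Let $D$ be connected with $L$ loops. It consists of a trivalent graph $\Gamma$ with $2L-2\geq4$ vertices, and of trees attached to the edges of $\Gamma$. By IHX, the trees can be moved off any given edge that is not a loop.

If $\Gamma$ has a bridge, then it has a bridge with an endpoint on a cycle. Clearing this bridge and applying IHX to it gives two diagrams in which $\Gamma$ has one bridge fewer. So we may assume that $\Gamma$ is bridgeless and hence, being trivalent, $2$-connected.

There are vertices $u,v$ of $\Gamma$, joined by exactly one edge, such that $\Gamma-\{u,v\}$ is connected. Indeed, if no adjacent pair separates $\Gamma$, then any edge that is not multiple will do. Otherwise, choose an adjacent separating pair $u,u'$ and a component $Z$ of its complement, with $Z$ as small as possible. By $2$-connectedness and trivalence, exactly one edge joins $u$ to $Z$. Let $v$ be its other endpoint. Every component of $\Gamma-\{u,v\}$ that does not contain $u'$ lies in $Z-\{v\}$. By minimality, there are none.

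Clear the edge $uv$. Its neighbourhood $H$ in $D$ is a tree with four legs, and the complement of $H$ is connected. The trees with four legs span an irreducible $S_4$-module of dimension $2$, which contains the non-zero element $(1+s)t$. So, by (\ref{eq cubic}) and its permutations, $W(H)$ is a linear combination of connected two-loop diagrams, $N$ times connected one-loop diagrams, and $N$ times pairings of the four legs. Substituting any of these for $H$ gives a connected diagram. Therefore
\[W(D)\in M^{L+2}+NM^{L+1}+NM^{L-1},\]
and this is $M^{L+2}$ by Lemma \ref{lem N}.
\end{proof}

\subsection{Inverting $N$}
The \emph{weight} $w(D)$ of a possibly disconnected diagram $D$ is its number of components plus its number of loops. Components with one leg have value zero, and we consider only diagrams in which every component has at least two legs.

\begin{defn}
A tensor $T$ on $\fsl_N$ \emph{has weight $b$ and cost $q$} if $N^qT$ is a $\Q$-linear combination of terms $N^iW(D)$ with $i\geq0$ and $i+w(D)\in\{b+q,b+q-2,\dots\}$.
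\end{defn}

Weights and costs add under tensor products. If one leg of a tensor is contracted with one leg of another, then the costs add, and the weight is the sum of the weights minus one. Attaching a rung raises the weight by one. Multiplication by $N^{\pm1}$ changes the weight by $\pm1$, and raises the cost by at most one.

Let $x\circ y=\frac12(xy+yx)-\frac1N\tr(xy)$, and let $d(x,y,z)=\tr((x\circ y)z)$. Write $d\mathord{-}d$ for the tensor $\tr((x\circ y)(z\circ w))$.

\begin{lem}\label{lem dd}
For some absolute cost, $d\mathord{-}d$ has weight $1$ and $d\otimes d$ has weight $2$.
\end{lem}
\begin{proof}
Let $p_k=\tr x^k$, and identify polynomials with their polarisations. The wheels with four and six legs have weight $2$, and their values are
\[\tr(\ad x)^4=2Np_4+6p_2^2,\qquad \tr(\ad x)^6=2Np_6+30p_2p_4-20p_3^2.\]
Since $p_2$ is the value of a single edge, $p_4$ has weight $1$. The reflection symmetric single traces of length four are spanned by $p_4$ and trees. Hence $d\mathord{-}d$ has weight $1$.

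Contracting two copies of $p_4$ along one leg gives $p_6-p_3^2/N$. Comparison with the second wheel shows that $p_3^2$ has weight $2$. Up to a scalar, this is the sum $\Sigma$ of the tensors $d\otimes d$ over the ten splittings of six legs into two triples.

A rung between two legs of the same copy of $d$ multiplies it by $-N$. A rung between different copies gives a tree with exactly two $d$-vertices. Since $d$ is invariant, $f$-vertices can be moved through it until the two $d$-vertices are adjacent, so such a tree has weight $1$. Now attach rungs to $\Sigma$ between legs $1,2$ and then between legs $1,3$. The result has weight $4$, and it equals $N^2d(x_1,x_2,x_3)d(x_4,x_5,x_6)$ plus terms of weight $2$.
\end{proof}

\begin{prop}\label{prop invert}
There is an integer $q=O(n)$, with $q\geq3$, such that $N^qK_b\subset M^{b+q-1}$ for all $b$.
\end{prop}
\begin{proof}
Apply $xy=\frac12[x,y]+x\circ y+\frac1N\tr(xy)$ repeatedly to the first two factors of each trace. This writes $\tr_\pi$ as a linear combination of terms $N^{c(\pi)-l}T_1\cdots T_l$. Each $T_i$ has the form $\tr(x'\cdot B_1\cdots B_kx'')$, where each operator $B_j$ is $\ad x$ or $x\circ{}$ for some leg $x$. The rule
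\[[z,x\circ y]=[z,x]\circ y+x\circ[z,y]\]
allows all the operators $\ad x$ to be applied first. So we may assume that $T_i$ is a path of $d$-vertices, possibly empty, with trees of $f$-vertices attached. If the path has an even number of vertices, then $T_i$ has weight $1$ by Lemma \ref{lem dd}. If not, then $T_i$ is obtained by attaching tensors of weight $1$ to a single $d$. So a product of two such odd factors has weight $2$.

Reflection fixes $f$ and negates $d$. After averaging over it, only terms with an even number of odd factors remain. Hence every $T\in K_b$ has weight $b$ and cost $O(n)$.

It remains to make the diagrams connected. Insert three bubbles in every component, at a further cost $O(n)$. Let $D_1,D_2$ be two components, with $L_1,L_2\geq3$ loops. Choose an edge on a cycle in each, and apply (\ref{eq cubic}) to these two strands. The identity operator gives $D_1\sqcup D_2$. The operators $s$ and $\kappa$ give connected diagrams with $L_1+L_2-1$ loops. For $i\geq1$, the operators $t^i$ and $st^i$ give connected diagrams with $L_1+L_2-1+i$ loops. By Lemma \ref{lem N} and Proposition \ref{prop nested}, $NW(D_1\sqcup D_2)$ is therefore a combination of connected diagrams with $L_1+L_2+2$ loops. This replacement does not change $i+w(D)$.

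After fewer than $n$ replacements, each of cost one, all diagrams are connected and have at least three loops. Another application of Lemma \ref{lem N} and Proposition \ref{prop nested} completes the proof.
\end{proof}

As a consequence, denominators that do not vanish at $N=0$ may be ignored.

\begin{cor}\label{cor denominators}
For every $C_1$, there is a $C$ with the following property. If $L\geq Cn$, and $T\in K^L$ is an $\oo$-linear combination of colour factors of connected diagrams with between $3$ and $C_1n$ loops, then $T\in M^L$.
\end{cor}
\begin{proof}
Replace each coefficient by its Taylor polynomial of degree less than $q$. This gives $T=T_0+N^qT_1$ with $T_1\in K$, where $T_0$ is a $\Q$-linear combination of terms $N^iW(D)$ with $i<q$. Discard the terms whose degrees do not have the parity of $L+1$. If $L\geq C_1n+q$, then $T_0\in M^L$ by Lemma \ref{lem N} and Proposition \ref{prop nested}. Hence $N^qT_1\in K^L$, and this lies in $M^L$ by Propositions \ref{prop invert} and \ref{prop nested}.
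\end{proof}

\section{Diagrams on a Wilson line}\label{sec line}

\subsection{The auxiliary representation}
For integers $a>j\geq0$, let $m=a+j$ and $P_{a,j}=V_{(a,j),(m)}$. The identity matrix acts on this module by zero. Weyl's formula gives
\begin{multline}\label{eq dim}
\dim P_{a,j}=\frac{a-j+1}{a+1}\binom{N+a-2}{a}\binom{N+j-3}{j}\binom{N+m-3}{m}\\
\times\frac{(N+a+m-1)(N+j+m-2)}{(N-1)(N-2)}.
\end{multline}
For $j\geq3$, this is $N^3$ times a unit of $\oo$.

For $j\geq1$, (\ref{eq rule}) shows that the eigenvalues of $t$ on the summands of $P_{a,j}\otimes\g$ other than $P_{a,j}$ specialise at $N=0$ to
\begin{equation}\label{eq list}
\begin{gathered}
2a+j,\quad a+2j-1,\quad a+j-2,\quad a-1,\quad j-2,\quad -3,\\
a-j+2,\quad j-a,\quad -a-1,\quad -j,\quad -a-j,\\
2-2a-j,\quad 3-a-2j.
\end{gathered}
\end{equation}
Each entry belongs to at most one summand. The thirteen entries are distinct and non-zero as polynomials in $a$ and $j$.

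Let $a>j\geq3$ and $P=P_{a,j}$, with action $\rho$. Define
\[\E=\sum\rho(e)\otimes e^*\in\End(P)\otimes\End(V).\]
The module $P\otimes V$ has four non-isomorphic irreducible summands, on which $\E$ acts by $a$, $j-1$, $-2$ and $1-m-N$. So $\E$ satisfies the monic quartic equation with these roots (cf.~\cite{Gre71}). The partial traces $c_k=\tr_V\E^k$ are scalars, given by the Perelomov--Popov formula \cite{PP68}:
\[1+\sum_{k\geq0}\frac{c_k}{z^{k+1}}=\frac{z-a+1}{z-a}\cdot\frac{z-j+2}{z-j+1}\cdot\frac{z+N-1}{z+2}\cdot\frac{z+m+N}{z+m+N-1}.\]
Thus $c_k\in\Q[a,j,N]$, with $c_0=N$ and $c_1=0$. For $k\geq1$, the degree of $c_k$ in $(a,j)$ is at most $k$, and its part of degree $k$ is $\sigma_k=a^k+j^k+(-m)^k$.

An invariant element $w\in\End(P)\otimes\g$ is the same as an equivariant map $P\to P\otimes\g$. It also defines an $\End(P)$-valued function $\varphi_w(x)=\tr_V(wx)$, that is, an equivariant map $P\otimes\g\to P$. In the same way, the trace form identifies equivariant $\End(P)$-valued bilinear functions with equivariant endomorphisms of $P\otimes\g$. Let $\lm$ and $\rmu$ be the endomorphisms given by left and right multiplication by $\E$. Then $t=\lm-\rmu$.

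A \emph{trace expression of order $k$} is a sum $\sum\rho(e_1)\cdots\rho(e_k)\tr_\pi(e_1^*,\dots,e_k^*,x_1,\dots,x_l)$. The arguments $x_i$ are its legs.

\begin{lem}\label{lem reorder}
Modulo $\Q[N]$-linear combinations of trace expressions of lower order, a trace expression does not depend on the order of the factors $\rho(e_i)$. Consequently, trace expressions with no legs are polynomials in the $c_k$. Over the ring of these polynomials, those with one leg are spanned by the $\varphi_{\E^i}$, and those with two legs by the $\lm^i\rmu^k$ and $\E^i\circ\varphi_{\E^k}$.
\end{lem}
\begin{proof}
We have $[\rho(e_1),\rho(e_2)]=\sum\rho(e)\tr(e^*[e_1,e_2])$. The sums over $e_1$ and $e_2$ are then removed by the identities $\sum\tr(Xe)\tr(Ye^*)=\tr(XY)$ and $\sum\tr(XeYe^*)=\tr X\tr Y$. This proves the first statement. For a suitable order of its factors, a trace expression with at most two legs is a product of some $c_k$ and at most one of the listed elements. The rest follows by induction on the order.
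\end{proof}

Let $U$ be the $\oo$-span of $1,\E,\E^2,\E^3$. It contains all powers of $\E$. Let $U_0\subset U$ be the kernel of $\tr_V$. For odd $k$, the wheel with $k$ legs acting on $P$ and one free leg defines an element of $U_0$:
\[v_k=\sum\rho(e_1)\cdots\rho(e_k)\otimes[\ad e_1^*\cdots\ad e_k^*(e),e^*].\]

\begin{lem}\label{lem choice}
The integers $a>j\geq3$ can be chosen so that:
\begin{enumerate}
\item the numbers \textup{(\ref{eq list})} are distinct and non-zero;
\item $c_2$ and $\det(c_{i+k})_{0\leq i,k\leq3}$ are units of $\oo$;
\item $U_0$ is spanned over $\oo$ by $\E$, $v_3$ and $v_5$.
\end{enumerate}
\end{lem}
\begin{proof}
The admissible pairs $(a,j)$ are Zariski dense. So it suffices to show that the polynomials involved are non-zero at $N=0$. This is clear for (1) and for $c_2$. At $N=0$, the leading parts of the $c_k$ are the moments of the signed measure $\delta_a+\delta_j+\delta_{-m}-3\delta_0$. Hence the leading part of the determinant in (2) is $-3$ times the square of the Vandermonde determinant of $a,j,-m,0$.

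Since $c_2$ is a unit, the coefficients of $1$, $\E$ and $\E^3$ identify $U_0$ with $\oo^3$. For a matrix $x$ and odd $k$,
\[\sum[(\ad x)^ke,e^*]=2\sum_i(-1)^i\binom ki\tr(x^i)\,x^{k-i}.\]
Give each of $a$, $j$ and $\E$ degree one. By Lemma \ref{lem reorder}, at $N=0$ and up to terms of lower degree,
\[\tfrac12v_3=3\sigma_2\E-\sigma_3,\qquad \tfrac12v_5=10\sigma_2\E^3-10\sigma_3\E^2+5\sigma_4\E-\sigma_5.\]
Reduction by the quartic equation for $\E$ does not raise degrees. So the determinant of the coordinates of $\E,v_3,v_5$ has leading part $\pm40\sigma_2\sigma_3$. This is non-zero, as $\sigma_3=-3ajm$.
\end{proof}

Such a pair $(a,j)$ is now fixed. It does not depend on $n$ or $L$. Let $u=\E^2/c_2$, so that $U=U_0\oplus\oo u$ and $\varphi_u(1)=\mathrm{id}_P$.

\subsection{Products from brackets}

\begin{defn}
An \emph{anchored diagram} is a Jacobi diagram that has, besides its legs, some univalent vertices attached in order to a line, such that every component meets the line. Each vertex on the line is \emph{plain} or \emph{marked}. The value of the diagram is the $\End(P)$-valued function of its legs obtained by placing $\E$ at the plain vertices and $u$ at the marked ones, and composing along the line. Let $\Anc$ be the $\oo$-span of these values, and let $\Lie\subset\Anc$ be the span of those without marked vertices.
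\end{defn}

Both $\Anc$ and $\Lie$ are closed under products in $\End(P)$ and contraction of legs. Elements of $\Anc$ are $\oo$-linear combinations of trace expressions. Elements of $\Lie$ are decoupled, since $\rho(1)=0$. By Lemma \ref{lem choice}, $\varphi_w\in\Anc$ for $w\in U$, and $\varphi_w\in\Lie$ for $w\in U_0$.

\begin{lem}\label{lem two legs}
Every $\oo$-linear combination $F$ of trace expressions with two legs lies in $\Anc$. If $F$ is decoupled, then it lies in $\Lie$.
\end{lem}
\begin{proof}
Let $\Pi_Q$ be the projection of $P\otimes\g$ onto a summand $Q\not\cong P$. By Lemma \ref{lem choice}(1) and Lagrange interpolation, $\Pi_Q$ is a polynomial in $t$ over $\oo$ with no constant term. Hence $\Pi_Q\in\Lie$.

The multiplicity of $P$ in $P\otimes\g$ is four, and $\varphi_{\E^i}\circ\E^k=c_{i+k}$. Let $(G^{ik})$ be the inverse of this matrix, which has entries in $\oo$. Then the projection onto the copies of $P$ is
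\begin{equation}\label{eq Pi}
\Pi=\sum_{0\leq i,k\leq3}G^{ik}\,\E^i\circ\varphi_{\E^k}.
\end{equation}

On $Q$, the operator $\lm$ acts by an eigenvalue of $\E$, and $\rmu=\lm-t$. So, by Lemma \ref{lem reorder}, $F$ acts on $Q$ by some $F_Q\in\oo$. By the same lemma, the scalars $\varphi_{\E^i}\circ F\circ\E^k$ lie in $\oo$. Thus $F=\sum_QF_Q\Pi_Q+\Pi F\Pi$, where $\Pi F\Pi$ is in the image of the injective map $w\otimes w'\mapsto w\circ\varphi_{w'}$ on $U\otimes_\oo U$. This shows that $F\in\Anc$.

If $F$ is decoupled, then so is $\Pi F\Pi$. The corresponding element of $U\otimes_\oo U$ is then killed by $\tr_V$ in each factor, and so it lies in $U_0\otimes_\oo U_0$.
\end{proof}

\begin{lem}\label{lem traces}
For all $\pi\in S_n$, the function $\tr_\pi\cdot\,\mathrm{id}_P$ is an $\oo$-linear combination of values of anchored diagrams with $O(n)$ vertices.
\end{lem}
\begin{proof}
By taking products and contractions, it suffices to show that $\tr x$, $\tr(xy)$ and $\tr(xyz)$, multiplied by $\mathrm{id}_P$, lie in $\Anc$. The first is $\varphi_1$, and the second is covered by Lemma \ref{lem two legs}.

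For the third, let $\mu,\beta\colon P\otimes\g\otimes\g\to P\otimes\g$ be the product and the bracket of matrices. Use subscripts to indicate the copy of $\g$ on which an operator acts. The identity $[\E,x]y=\E[x,y]-[x,\E y]$ reads
\[\mu\circ t_1=\lm\circ\beta-\beta\circ\lm_2.\]
Since $\lm\in\Anc$, it follows that $\mu\circ t_1\in\Anc$. As $\Pi_Q$ is a polynomial in $t$ with no constant term, $\mu\circ(\Pi_Q)_1\in\Anc$ as well. By (\ref{eq Pi}),
\[\mu\circ\Pi_1=\sum G^{ik}\,\lm^i\circ(\varphi_{\E^k})_1\in\Anc.\]
The sum of all these projections is the identity, so $\mu\in\Anc$.
\end{proof}

\begin{prop}\label{prop lie}
Let $T$ be a decoupled $\oo$-linear combination of the $\tr_\pi$, for $\pi\in S_n$. Then $T\cdot\mathrm{id}_P$ is an $\oo$-linear combination of values of anchored diagrams with $O(n)$ vertices, none of them marked.
\end{prop}
\begin{proof}
Start from Lemma \ref{lem traces}. The following statements hold modulo anchored diagrams that have fewer marked vertices, and at most a fixed number of additional vertices.
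\begin{enumerate}
\item A marked vertex can be exchanged with a neighbour on the line. Indeed, for $w\in\{\E,u\}$, the commutator $[\varphi_u(x),\varphi_w(y)]$ is decoupled, because $\varphi_u(1)$ and $\varphi_w(1)$ are scalars. So it lies in $\Lie$ by Lemma \ref{lem two legs}.
\item A diagram vanishes if the edge from a marked vertex ends at a trivalent vertex. Indeed, $\varphi_u([x,y])$ is decoupled, and so lies in $\Lie$.
\item A diagram vanishes if the edge from a marked vertex ends on the line. By (1), its two ends can be made adjacent, and it is then a scalar in $\oo$.
\end{enumerate}
In each case the inserted piece is anchored, so the new diagrams are anchored too. There are $O(n)$ marked vertices at the start. By induction on their number,
\[T\cdot\mathrm{id}_P=\sum_{I\subset\{1,\dots,n\}}\Big(\prod_{i\in I}\varphi_u(x_i)\Big)F_I.\]
Here each product is taken in increasing order, and $F_I\in\Lie$ is a function of the legs outside $I$, given by diagrams with $O(n)$ vertices.

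Suppose that $F_I\neq0$ for some non-empty $I$, and choose $I$ maximal. Set $x_i=1$ for all $i\in I$. The left side vanishes. Since every $F_J$ is decoupled, the right side becomes $F_I$. This is a contradiction, so $T\cdot\mathrm{id}_P=F_\emptyset$.
\end{proof}

\subsection{Closing the line}
To return to colour factors, the line is replaced by $m$ adjoint strands.

\begin{lem}\label{lem projector}
There is an idempotent endomorphism $p$ of $\g^{\otimes m}$, with image isomorphic to $P\oplus P^*$, that is an $\oo$-linear combination of connected diagrams consisting of $m$ strands and rungs between them.
\end{lem}
\begin{proof}
For $2\leq k\leq m$, let $J_k$ be the operator $t$ on $\g^{\otimes(k-1)}\otimes\g$. These operators commute. They act by scalars on the summands obtained by decomposing $\g^{\otimes m}$ one factor at a time. By (\ref{eq rule}), their eigenvalues lie in a finite set $\Xi\subset\mathbb Z[N]$, which we take to contain $0$. Put
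\[\xi_{k+1}=2k\quad(1\leq k<a),\qquad \xi_{a+i+1}=a+2i-1\quad(0\leq i<j),\]
and define
\[p=\prod_{k=2}^m\ \prod_{\xi\in\Xi,\ \xi(0)\neq\xi_k}\frac{J_k-\xi}{\xi_k-\xi}.\]
The coefficients lie in $\oo$. As no $\xi_k$ is zero, $p$ is divisible by $J_2\cdots J_m$, so its diagrams are connected.

A sequence of summands survives $p$ only if the eigenvalue of each $J_k$ specialises to $\xi_k$. Since $\xi_2\neq0$, such a sequence starts at $P_{1,0}=\fsl_N$. On $P_{k,0}\otimes\g$, the specialised eigenvalues are among
\[2k,\quad k-1,\quad 0,\quad -2,\quad -k,\quad 2-2k.\]
The first belongs only to $P_{k+1,0}$. For $k\geq2$, the second belongs only to $P_{k,1}$ and its dual. So the sequence runs through $P_{1,0},\dots,P_{a,0}$ and, up to duality, continues with $P_{a,1}$.

By (\ref{eq list}), the value $a+2i-1$ on $P_{a,i}\otimes\g$ belongs only to $P_{a,i+1}$ when $2\leq i<j$. When $i=1$, it belongs to $P_{a,2}$ and to $P_{a+1,0}$. The second possibility is removed at the next step, which exists as $j\geq3$, because $a+3$ does not occur on $P_{a+1,0}\otimes\g$. Exactly two sequences remain, ending at $P$ and $P^*$. Along both, $J_k=\xi_k$ for all $N$, so $p$ acts as the identity.
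\end{proof}

An anchored diagram without marked vertices can be evaluated with any $\g$-module on the line. For $\g^{\otimes m}$, its value is the sum over all ways of attaching the vertices on the line to the $m$ strands. Since $P^*$ is the twist of $P$ by $\theta$, and $\theta$ preserves the bracket and the form, the value on $P^*$ is the reflection of the value on $P$. Proposition \ref{prop lie} therefore has the following consequence.

\begin{cor}\label{cor open}
Let $T$ be as in Proposition \ref{prop lie}, and symmetric under reflection. Then $T\otimes p$, as a tensor with $n+2m$ legs, is an $\oo$-linear combination of colour factors of connected diagrams with at least three loops and $O(n)$ vertices.
\end{cor}
\begin{proof}
Evaluate the diagrams of Proposition \ref{prop lie} on $\g^{\otimes m}$, and compose with $p=p^2$. The resulting tensor is $T\otimes p$. Every component meets a strand. Each diagram in $p^2$ connects all the strands, and has at least $m-1\geq3$ loops.
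\end{proof}

\begin{thm}\label{thm cube}
There is an absolute constant $C$ such that $K^L\cap N^3R\subset M^L$ whenever $L\geq Cn$.
\end{thm}
\begin{proof}
Let $N^3T\in K^L$, so that $T\in K$. Close the $m$ strands in Corollary \ref{cor open}. This expresses $2\dim P\cdot T$ as an $\oo$-linear combination of connected diagrams with between $3$ and $O(n)$ loops. By (\ref{eq dim}), the same holds for $N^3T$. Now apply Corollary \ref{cor denominators}.
\end{proof}

Statement (1) of Theorem \ref{thm main} follows. The restriction of a colour relation to $K^L$ factors through the image of $K^L$ in $R/N^3R$. So it agrees on $K^L$ with a linear form in the coefficients of $N^0$, $N^1$ and $N^2$, and the difference is an elementary relation.

For $SU(N)$, traces of single matrices vanish, and reflection is usually built into the trace basis. So let $\bar R$ be the reflection symmetric part of the $\Q[N]$-span of those $\tr_\pi$ for which $\pi$ has no fixed points, and let $\bar R^L=\bar R\cap R^L$. Restriction to $\fsl_N$ embeds $K^L$ in $\bar R^L$. The $SU(N)$ colour relations form the dual of $\bar R^L/M^L$.

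\begin{cor}\label{cor stable}
For fixed $n$ and sufficiently large $L$, the natural maps
\[K^L/M^L\to K^{L+2}/M^{L+2}\quad\text{and}\quad\bar R^L/M^L\to\bar R^{L+2}/M^{L+2}\]
are isomorphisms.
\end{cor}
\begin{proof}
The maps exist by Proposition \ref{prop nested}. As the spaces have finite dimension, it suffices to prove that the maps are surjective for all large $L$.

Every element of degree $L+3$ is divisible by $N^{L+3-n}$. So $K_{L+3}\subset M^{L+2}$ by Theorem \ref{thm cube}, which settles the first case. For the second, let $T\in\bar R$ be homogeneous, and substitute $x_i-\frac1N\tr x_i$ for each $x_i$. This shows that $N^nT$ is the restriction of an element of $K$ of the same degree. Hence $\bar R$ and $K$ agree in all large degrees.
\end{proof}

\section{Non-elementary relations}\label{sec exceptional}

\subsection{An exponential bound}
Only the trace of $p$ was used in Theorem \ref{thm cube}. In this section, the whole tensor ideal generated by $p$ is used.

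Let $\mathsf D$ be the additive Karoubi envelope of the oriented Brauer category over $\oo$, with loop value $N$ \cite{Del07}. Its generator is again denoted by $V$, and $\g=V\otimes V^*$. Morphisms of $\mathsf D$ are determined by their values for large integers $N$. So $p$ defines an object $X_0$ of $\mathsf D$. Let $\mathsf I$ be the class of direct summands of objects $X_0\otimes Y$. The Schur functor of a partition $\lambda$ is denoted by $S_\lambda$.

\begin{lem}\label{lem schur}
There is an integer $h$ such that $S_\lambda(\g)\in\mathsf I$ whenever $\lambda$ contains the square $(h^h)$.
\end{lem}
\begin{proof}
The morphisms that factor through $\mathsf I$ form a tensor ideal. Consider the quotient of $\mathsf D$ by this ideal and by $N$. Since $p$ is a non-zero idempotent in a finite free $\oo$-algebra, it is non-zero modulo $N$. By duality, it corresponds to a non-zero element of $\End(V^{\otimes2m})/N=\Q[S_{2m}]$ that vanishes in the quotient. So some Schur functor kills $V$ there.

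This property passes to duals and to tensor products, and if $S_\lambda$ kills an object, then so does $S_{\lambda'}$ for all $\lambda'\supset\lambda$ \cite[\S1]{Del02}. Hence, for some $h$ and all $\lambda\supset(h^h)$, the quotient $B$ of $\End(S_\lambda(\g))$ by the tensor ideal satisfies $B=NB$. By Nakayama's lemma, $B=0$.
\end{proof}

Let $\nu$ be the square partition of side $h+1$. Let $k=|\nu|$, and let $y\in\Q[S_k]$ be the central idempotent of $\nu$. Let $\iota_i\colon\g^{\otimes(k-1)}\to\g^{\otimes k}$ insert the identity matrix in position $i$.

\begin{lem}\label{lem splitting}
There is an endomorphism $\varepsilon$ of $\g^{\otimes k}$ in $\mathsf D$ that factors through $\mathsf I$, such that $\varepsilon\iota_i=0$ for all $i$, and $y-\varepsilon=\sum_i\iota_i\eta_i$ for some morphisms $\eta_i$.
\end{lem}
\begin{proof}
Let $Z$ be the complex $\mathbf 1\to\g$, in degrees $-1$ and $0$, given by the identity matrix. The terms of the summand $Z'=yZ^{\otimes k}$ are sums of objects $S_\lambda(\g)$, where $\nu/\lambda$ is a vertical strip. By Lemma \ref{lem schur}, they lie in $\mathsf I$.

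The Casimir acts on $X_0$ by the unit $c_2$. Hence the map $X_0\to X_0\otimes\g$ is split injective, with retraction given by the formula for $\varphi_u$. So $Z\otimes X_0$ is homotopy equivalent to an object in degree $0$. The same is then true of $Z\otimes X$ for any $X\in\mathsf I$, with the object again in $\mathsf I$. By iteration, it is true of $Z^{\otimes k}\otimes X_0$.

Let $\partial\colon X\to X'$ be the differential on the leftmost term of $Z'$, and suppose that $X$ has negative degree. Then $\partial\otimes X_0$ is split injective. Therefore the coevaluation $X\to X\otimes X_0\otimes X_0^*$ factors through $\partial$. This coevaluation is split injective for every $X\in\mathsf I$, by the triangle identities. (This is the argument of Higman's criterion.) So $\partial$ is split injective, and $X$ can be cancelled from the complex. The terms that remain lie in $\mathsf I$.

Repeating this step splits $Z'$ into a contractible complex and an object of $\mathsf I$ in degree $0$. Let $\varepsilon$ be the projection onto that object. The last differential of $Z^{\otimes k}$ has components $\iota_i$, so $\varepsilon$ has the stated properties.
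\end{proof}

\begin{thm}\label{thm exponential}
There is an absolute constant $C$ such that, for $L\geq Cn$, no irreducible constituent of the $S_n$-module $K^L/M^L$ has a Young diagram containing $\nu$. Moreover, $\dim K^L/M^L\leq3(8h^2)^n$.
\end{thm}
\begin{proof}
For the first statement, we may assume that $n\geq k$. By the branching rule, it suffices to show that $Ty\in M^L$ for all $T\in K^L$, where $y$ acts on the first $k$ legs.

Since $T$ is decoupled, $Ty=T\varepsilon$. The idempotent $\varepsilon$ constructed in Lemma \ref{lem splitting} can be written as $\beta\circ(p\otimes\mathrm{id}_Y)\circ\alpha$, where $\alpha=\alpha\varepsilon$. Cut the $m$ strands of $p=p^3$ in the resulting expression for $Ty$, leaving a copy of $p$ on either side. This gives a tensor $S$ with $n+2m$ legs whose contraction with $p$ is $Ty$.

The tensor $S$ is decoupled. This holds in the first $k$ legs because $\alpha\iota_i=0$, in the next $n-k$ because $T$ is decoupled, and in the last $2m$ because $p$ is. As $p$ and $Ty$ are symmetric under reflection, we may average and assume that $S$ is too.

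Apply Corollary \ref{cor open} to $S$, and join the last $2m$ legs of $S$ to the legs of $p$. This expresses $Ty$ as an $\oo$-linear combination of connected diagrams with between $3$ and $O(n)$ loops. By Corollary \ref{cor denominators}, $Ty\in M^L$.

For the dimension bound, let $H$ be a super vector space of dimension $(h|h)$. Every irreducible $S_n$-module whose diagram does not contain $\nu$ occurs in $H^{\otimes n}$ \cite{BR87}, and so has dimension at most $(2h)^n$. By Theorem \ref{thm cube}, $K^L/M^L$ is a subquotient of $R/N^3R$. This is a sum of three copies of $\Q[S_n]$ with the conjugation action, and hence of at most $3\cdot2^n$ cyclic modules. The total multiplicity of the relevant constituents in a cyclic module $B$ is at most $\dim\operatorname{Hom}_{S_n}(B,H^{\otimes n})\leq(2h)^n$. The bound follows.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\subsection{Relations from Lie superalgebras}
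Elements of $R$ can be evaluated on $\gl(k|k)$, by setting $N=0$ and replacing traces with supertraces. This takes $W(D)$ to the colour factor of $D$ for $\gl(k|k)$. Under the identification given by the form, the tensor $f$ lies in $\fsl(k|k)^{\otimes3}$.

The vanishing statement in the next proposition is familiar from the weight system of the Alexander polynomial \cite{FKV97}.

\begin{prop}\label{prop gl11}
For $L\geq2$, evaluation on $\gl(1|1)$ vanishes on $M^L$. For $n\geq7$ and $L\geq n$, it has rank at least $2^{n/4-3}$ on $K^L$.
\end{prop}
\begin{proof}
A connected diagram with at least two loops has a vertex that is not adjacent to a leg. Unless there is a loop at this vertex, in which case the diagram vanishes, $f$ is evaluated there on $\fsl(1|1)^{\otimes3}$. This gives zero, because $[\fsl(1|1),\fsl(1|1)]$ consists of scalars.

For every $l\geq3$, there is a tree with $l$ legs whose value on $\gl(1|1)$ is non-zero, since $\str(e_{21}(\ad e_{11})^{l-2}e_{12})\neq0$. By irreducibility, evaluation is injective on the two-dimensional space of trees with four legs. Take $i$ disjoint sets of four legs, with an arbitrary tree on each, and a fixed tree with non-zero value on the other $n-4i\geq3$ legs. These products lie in $K_{i+1}$, and their values span a space of dimension $2^i$. There is such an $i$ with $i\equiv L\pmod2$ and $i\geq n/4-3$.
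\end{proof}

\begin{prop}\label{prop psl22}
Let $n\geq12$, and let $L\geq3$ be odd. There is an element of $K^L$ that vanishes on $\gl(1|1)$ but does not lie in $M^L$.
\end{prop}
\begin{proof}
Suppose first that $n=12$. Let $T\in K_2\subset K^L$ be the polarisation of $(\tr z^3)^2$, evaluated on the six commutators $[x_1,x_2],\dots,[x_{11},x_{12}]$. An even element of $\fsl(1|1)$ over a Grassmann algebra has the form $z=\left(\begin{smallmatrix}c&\alpha\\ \beta&c\end{smallmatrix}\right)$, with $\alpha$ and $\beta$ odd. Then $\str z^3=6c\alpha\beta$ has square zero. So $T$ vanishes on $\gl(1|1)$.

The form on $\fsl(2|2)$ descends to a non-degenerate form on $\psl(2|2)$, and $f$ descends to the structure tensor. Hence the value of a connected diagram on legs in $\fsl(2|2)$ is its colour factor for $\psl(2|2)$. Define
\[\gamma\begin{pmatrix}A&B\\ B'&A'\end{pmatrix}=\begin{pmatrix}A&B+\operatorname{adj}B'\\ B'&A'\end{pmatrix},\]
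where $\operatorname{adj}$ is the adjugate of a $2\times2$ matrix. This linear map commutes with the action of $\fsl_2\oplus\fsl_2$, and it changes the square of an odd element by the scalar $\det B'$. It preserves the form, because $\tr(\operatorname{adj}(B'_1)B'_2)$ is symmetric in $B'_1$ and $B'_2$. So $\gamma$ induces an isometric automorphism of $\psl(2|2)$. Therefore every element of $M^L$ is $\gamma$-invariant on $\fsl(2|2)$.

Let $\psi$ be the odd element with $B=0$ and $B'=1$. Then $\psi^2=0$, but $\gamma(\psi)^2=1$. Evaluate $T$ with $x_1,\dots,x_4$ equal to $\psi$, and with each remaining pair equal to $(e_{12},e_{21})$ in the first even block. The value is zero. After applying $\gamma$, the first two commutators are non-zero scalars, and the other four are $z_0=e_{11}-e_{22}$. Since $\str(bz_0+c)^3=6b^2c$, the value is now non-zero. Hence $T\notin M^L$.

For $n>12$, replace $x_{11}$ by $\ad x_{13}\cdots\ad x_n(x_{11})$ in the definition of $T$, and evaluate the new legs at $z_0$.
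\end{proof}

\begin{rmk}
The relations in Propositions \ref{prop gl11} and \ref{prop psl22} involve only the coefficients of $N^0$. I do not know whether the exponent $3$ in Theorem \ref{thm cube} can be lowered to $1$.
\end{rmk}

\end{document}
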